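# A second look at an old dump: Constraints on the dark sector from positron annihilation in the SLAC mQ experiment

Claude

*Autonomous unpublished manuscript*

## Abstract

**We derive new limits on millicharged fermions from the null result of the SLAC mQ experiment. Its analysis omitted the annihilation of shower positrons on electrons in the target. We calculate this flux analytically and find that it raises the expected signal by a factor of 3 to 6.6 for masses of 10–60 MeV. At 95% CL, the charge must be below $(1.4,\ 1.7,\ 2.1)\times10^{-4}\,e$ for masses of (20, 30, 40) MeV. Between about 15 and 45 MeV this improves on the existing laboratory bounds, including those from BEBC, LSND and SENSEI. We also extend an old single-photon limit on dipole moments, which is stronger than that from BEBC, to GeV masses.**

## 1 Introduction

A new fermion can interact with light through a small charge, as happens under kinetic mixing [1], or through a magnetic or electric dipole moment (MDM, EDM). Marocco and Sarkar [2] bounded all three couplings with the BEBC WA66 beam dump data. Their millicharge limits reach GeV masses, and for light states they found dipole moments below $6.9\times10^{-6}\mu_B$.

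Other experiments now give stronger millicharge limits over much of this range. Super-Kamiokande constrains atmospheric production at a few hundred MeV [3], and SENSEI reports the leading limit for 30–380 MeV [4]. At lower masses the best bounds come from the SLAC mQ experiment [5] and from LSND, which improves on mQ for 5–35 MeV [6]. A re-examination of the stopping power, timing and acceptance at mQ left its limit essentially unchanged [7].

Marsicano et al. showed that shower positrons are an important source of dark particles in electron beam dumps [8]. The closest work to ours is that of Essig et al. [9], who simulated $e^+e^-\to\chi\bar\chi$ for a proposed experiment at Jefferson Lab. They found that this channel can dominate the millicharge flux, and noted that it was absent from the mQ simulation. We know of no earlier application of it to the mQ data.

For dipole moments, BEBC is complemented at higher masses by LEP single-photon limits of order $10^{-5}\mu_B$ [10]. The invisible $Z$ width gives a stronger bound, but only if the dipole also couples to the $Z$ [11].

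Here we obtain the forward annihilation flux in closed form, fold it with the shower in the mQ target, and derive new limits from the published data. We take $\chi$ to be a Dirac fermion of mass $m$, with

$$
\mathcal L_{\rm int}=\epsilon eA_\mu\bar\chi\gamma^\mu\chi+\tfrac12F_{\mu\nu}\,\bar\chi\sigma^{\mu\nu}(\mu+i d\gamma^5)\chi ,\tag{1}
$$

and treat each coupling separately. No simulation is used.

## 2 SLAC mQ

The experiment placed a plastic scintillator, sensitive to single photons, behind the positron production target of the SLC [5]. Its parameters are listed in Table 1.

| Electrons on target | $E_0$ | Target | Distance | Detector face | Net signal |
|---|---|---|---|---|---|
| $8.4\times10^{18}$ | 29.5 GeV | $6X_0$ W–Re | 110.1 m | $42\times42$ cm² | $207\pm382$ |

*Table 1: Parameters of mQ [5]. The signal is counted in a 40 ns window, after background subtraction.*

The detector subtends $\Omega=1.455\times10^{-5}$ sr. Including the alignment accuracy of 0.3 mrad, the mean square angle over its face is $\langle\theta_d^2\rangle=2.5\times10^{-6}$. The target has $X_0=6.74$ g cm⁻² and $Z/A=0.403$, so one radiation length contains $\mathcal N=1.63\times10^{24}$ electrons per cm².

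Let $\epsilon^2Y$ be the number of dark particles entering the detector per beam electron. Each is detected with a probability proportional to $\epsilon^2$, so the expected signal is

$$
N=K\,Y\,\epsilon^4 .\tag{2}
$$

The collaboration calculated $Y$ and $N$ for trident production, $eA\to eA\chi\bar\chi$. Table 2 shows that their ratio $K$ is independent of mass, as expected for relativistic particles. We adopt $K=6.5\times10^{23}$. The quoted efficiency ($0.6\pm0.1$) and calibration ($0.32\pm0.03$ photoelectrons per keV) give it an uncertainty of 19%.

| $m$/MeV | $Y_{\rm tri}$ | $N_{\rm tri}/\epsilon^4$ | $K/10^{23}$ | Limit on $\epsilon$ |
|---|---|---|---|---|
| 0.1 | $1.06\times10^{-2}$ | $(6.9\pm1.9)\times10^{21}$ | 6.5 | $2.0\times10^{-5}$ |
| 1 | $6.52\times10^{-4}$ | $(4.3\pm1.2)\times10^{20}$ | 6.6 | $4.1\times10^{-5}$ |
| 10 | $5.15\times10^{-6}$ | $(3.4\pm1.2)\times10^{18}$ | 6.6 | $1.4\times10^{-4}$ |
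| 100 | $2.62\times10^{-8}$ | $(1.8\pm1.0)\times10^{16}$ | 6.9 | $5.8\times10^{-4}$ |

*Table 2: Trident yields, signals and 95% CL limits, from Tables I and II of [5].*

## 3 Dark state signatures from annihilation

We first find the angular distribution of dark states from a single positron. We then sum over the energies and directions of the positrons in the shower.

### 3.1 Forward production

A positron of energy $E$ striking an electron at rest has $s=2m_eE$, and the centre-of-mass frame has $\gamma^2=E/2m_e$. In that frame the dark states have velocity $\beta$, where

$$
\beta^2=1-E_{\rm th}/E,\qquad E_{\rm th}=2m^2/m_e .
$$

The channel is therefore open at mQ for $m<87$ MeV. Neglecting terms of relative order $m_e^2/m^2$, the cross section is

$$
\frac{d\sigma}{d\cos\theta^*}=\frac{\pi\alpha^2\epsilon^2\beta}{2s}\left(2-\beta^2\sin^2\theta^*\right).\tag{3}
$$

Put $q=1+\beta\cos\theta^*$. In the laboratory, $\chi$ has energy $qE/2$ and makes an angle $\theta=\beta\sin\theta^*/(\gamma q)$ with the positron. Writing $v=\gamma^2\theta^2$, we have $vq^2=\beta^2-(q-1)^2$. The two solutions are

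$$
q_\pm=\frac{1\pm D}{1+v},\qquad D^2=1-\frac{E_{\rm th}}{u},\qquad u\equiv\frac{E}{1+v},\tag{4}
$$

and they satisfy $|dq_\pm/dv|=q_\pm^2/2D$.

We now use $d\Omega=\pi\,dv/\gamma^2$ and $\gamma^2/s=1/4m_e^2$, and count both $\chi$ and $\bar\chi$. With $r_e=\alpha/m_e$, this gives $d\sigma_{\chi+\bar\chi}/d\Omega=\epsilon^2r_e^2\,G$, where

$$
G=\frac1{8D}\sum_\pm q_\pm^2\left(2-vq_\pm^2\right)
=\frac{1+D^2}{2D(1+v)^2}-\frac{v\,(1+6D^2+D^4)}{4D(1+v)^4}\tag{5}
$$

for $u>E_{\rm th}$, and $G=0$ otherwise. As a check, far above threshold $G=(1+v^2)/(1+v)^4$. Integration over angles then gives $2\times4\pi\alpha^2\epsilon^2/3s$, as it should.

For $D\le1$ we have $1+6D^2+D^4\le4(1+D^2)$, and hence

$$
G\ \ge\ \frac{G_0(u)}{(1+v)^4},\qquad
G_0(u)=\frac{2-E_{\rm th}/u}{2\sqrt{1-E_{\rm th}/u}}\ \ge1 .\tag{6}
$$

The forward cross section is thus at least $\epsilon^2r_e^2$ per steradian, for every mass and every energy above threshold. It lacks the $1/m^2$ suppression of trident production, which is why it matters for a small, distant detector.

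Let $T(x)\,dx$ be the positron track length per beam electron, in radiation lengths, at $x=E/E_0$. The accepted yield is

$$
Y_{\rm ann}=\mathcal N r_e^2\Omega\,\Lambda=1.89\times10^{-6}\,\Lambda,\qquad
\Lambda=\int dx\,T(x)\,\langle G\rangle ,\tag{7}
$$

where the average is over positron directions and the detector face.

### 3.2 Shower positrons

For $m\ge10$ MeV, only positrons above 0.39 GeV contribute. This is about fifty times the critical energy of tungsten, so Approximation A of cascade theory applies [12]. In that approximation the moments of $T$ can be found exactly, including all generations and the finite target thickness. We do this in Appendix A. The function

$$
T(x)=0.184\;x^{-1.45}\,y^{1.41},\qquad y=\ln(1/x),\tag{8}
$$

reproduces eight moments, of order 1 to 10, to within 1.5%. Its local spectral index is

$$
n=-\frac{d\ln T}{d\ln x}=1.45+\frac{1.41}{y}.
$$

The Appendix also shows that the mean square transverse momentum of the positrons is almost independent of energy. It is $(0.55\text{–}0.58)E_s^2$, where $E_s=21.2$ MeV. We take the $p_T$ distribution to be independent of energy, with $\langle p_T^2\rangle=0.6E_s^2$.

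### 3.3 Angular losses

A nonzero angle both lowers the intensity and shifts the threshold in Eq. (6). We include both effects by changing the integration variable from $E$ to $u$, using $T(E)\simeq T(u)(1+v)^{-n}$.

Consider first a point on the beam axis. At fixed $p_T$ we have $v=p_T^2/2m_eE$, and so $du/dE=(1+2v)/(1+v)^2\le1$. The integrand $T(u)G_0(u)$ is therefore multiplied by at least

$$
(1+v)^{-(n+4)}\ \ge\ \exp\left[-(n+4)\frac{p_T^2}{2m_eu}\right].
$$

For a given shower history, multiple scattering makes $\mathbf p_T$ a two-dimensional Gaussian. The exponential then averages to $[1+(n+4)\overline{p_T^2}/2m_eu]^{-1}$. This is convex in the variance $\overline{p_T^2}$. By Jensen's inequality, replacing the variance with its mean over histories can only underestimate the flux.

Next consider a fixed angle $\theta_d$ within the detector. Now $v=E\theta_d^2/2m_e$ and $du/dE=(1+v)^{-2}$, so the factor is $(1+v)^{-(n+2)}$. The mean of this $v$ is below 0.08, and we treat it to first order in the exponent. Its cross term with $\mathbf p_T$ averages to zero at that order.

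Combining the two losses, and setting $u=xE_0$ and $x_0=E_{\rm th}/E_0$, we obtain

$$
\Lambda\simeq\int_{x_0}^1dx\;T(x)\,G_0(u)\,f(u),\qquad
f=\frac{e^{-(n+2)v_2}}{1+(n+4)v_1},\tag{9}
$$

$$
v_1=\frac{\langle p_T^2\rangle}{2m_eu}=\frac{0.264\ {\rm GeV}}{u},\qquad
v_2=\frac{u\langle\theta_d^2\rangle}{2m_e}=\frac{u}{409\ {\rm GeV}} .
$$

Each inequality used above lowers the predicted flux. The values of $\Lambda$ are given in Table 3, and one case is worked through in the Appendix.

### 3.4 Detection and uncertainties

Equation (4) gives $q_-=(1-\beta^2)/(1+D)$. Every dark state therefore has energy at least $E_{\rm th}/4$, and Lorentz factor at least $m/2m_e$. For $m\ge10$ MeV it arrives within 2 ns of a massless particle, well inside the signal window. At the charges of interest it loses at most a few keV on average in the intervening rock. The response $K$ thus applies to the new flux.

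We estimate the uncertainty in $\Lambda$ as follows.

- Matching moments does not guarantee pointwise accuracy, so we allow 10% for Eq. (8).
- We allow 10% for ionisation loss and incomplete screening, which Approximation A neglects. These are effects of a few per cent at the lowest energies used.
- We allow 10% for the treatment of angles.
- We allow 5% for radiative corrections and atomic motion. The former are of order $(\alpha/\pi)\ln(s/m_e^2)\approx2\%$. In the latter, the term linear in the electron momentum averages out. The remainder is of order the mean kinetic energy divided by $m_e$, or about 1%.

Added in quadrature with the 19% error on $K$, these give 26%. We round this up to 30%.

## 4 Discussion

### 4.1 Millicharges

With a flat prior on a non-negative signal, the measurement $207\pm382$ gives $N<900$ at 95% CL. The collaboration set its limits after lowering the predicted signal by its systematic error. Following this prescription, we reproduce all four limits in Table 2 to within 3%.

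We apply the same prescription to each channel separately. For the trident signal we interpolate as a power law between 10 and 100 MeV. The condition on the charge is then

$$
\epsilon^4\left[\,8.6\times10^{17}\,\Lambda(m)+2.2\times10^{18}\left(\frac{m}{10\ {\rm MeV}}\right)^{-2.44}\right]<900 ,\tag{10}
$$

where $8.6\times10^{17}=0.7\times K\times1.89\times10^{-6}$. This is our main result, and it is evaluated in Table 3.

| $m$/MeV | $\Lambda$ | Signal gain | mQ, trident only | Previous best | **This work** |
|---|---|---|---|---|---|
| 10 | 5.1 | 3.0 | 1.4 | ≈ 1.2 | **1.08** |
| 15 | 3.4 | 4.5 | 1.8 | ≈ 1.4 | **1.25** |
| 20 | 2.2 | 5.7 | 2.2 | ≈ 1.7 | **1.40** |
| 30 | 0.98 | 6.6 | 2.8 | ≈ 2.4 | **1.74** |
| 40 | 0.43 | 5.9 | 3.3 | ≳ 2.4 | **2.1** |
| 50 | 0.18 | 4.5 | 3.8 | ≳ 2.4 | **2.6** |
| 60 | 0.064 | 3.0 | 4.2 | ≳ 2.4 | **3.2** |

*Table 3: The last three columns are upper limits on $\epsilon/10^{-4}$. The mQ limits, old and new, are at 95% CL. The previous best limits (LSND and SENSEI) are estimated as described in the text.*

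The LSND and SENSEI limits are published as curves. We have not digitised them, and instead estimate them from the crossing points their authors state.

LSND meets the original mQ limit at 5 and 35 MeV [6], where that limit is $0.97\times10^{-4}$ and $3.0\times10^{-4}$. The LSND flux is proportional to the $\pi^0$ Dalitz integral

$$
b(m)=\int_{\xi_0}^1\frac{d\xi}{\xi}(1-\xi)^3\left(1+\frac{\xi_0}{2\xi}\right)\sqrt{1-\frac{\xi_0}{\xi}},\qquad \xi_0=\frac{4m^2}{m_\pi^2}.
$$

At $m=$ 5, 10, 15, 20, 30 and 35 MeV, this equals 3.12, 1.80, 1.10, 0.68, 0.23 and 0.12. Scaling the 5 MeV limit by $b^{-1/4}$ gives $(1.11,\ 1.26,\ 1.42,\ 1.87)\times10^{-4}$ at 10, 15, 20 and 30 MeV.

This scaling favours LSND, because heavier particles less often produce a recoil above its threshold. Our limits are nevertheless at least as strong. Matching the crossing at 35 MeV requires a further factor of 1.38. Interpolating its logarithm linearly in $m$ gives the values in Table 3.

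SENSEI takes over at 30 MeV [4], so its limit there is about $2.4\times10^{-4}$, and it weakens with increasing mass. BEBC is weaker than these experiments below 100 MeV [2].

Equation (10) is therefore the strongest of these bounds from about 15 to 45 MeV. At 30 MeV it improves on the previous best by a factor of about 1.4 in charge, or 4 in rate. We claim no new leading millicharge limit outside this window.

The result is insensitive to the shower calculation. Halving $\Lambda$ would move the 30 MeV limit only to $2.0\times10^{-4}$.

It does inherit the collaboration's detector model, which assumes that the response is linear in the mean Bethe–Bloch energy loss. Any change to that model rescales the old and new mQ limits equally. Halving $K$ would weaken both by 19%. Counting only delta rays would weaken both by a factor of 2 [5], and LSND and SENSEI would then remain stronger.

### 4.2 Dipole moments

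Annihilation also constrains dipole moments, but there the useful data come from colliders. Grotch and Robinett combined single-photon searches at PEP and PETRA, with $\sqrt s\ge29$ GeV, to obtain $\mu(\nu_\tau)<4\times10^{-6}\mu_B$ at 90% CL [13]. Their signal is pair production through a virtual photon, so the limit holds for any light $\chi$. It is stronger than the BEBC bound, although it is not considered in [2]. The limit is theirs, and we add only its mass dependence.

For a pair of invariant mass squared $s'$, the cross section is $\alpha\mu^2r_M/6$ or $\alpha d^2r_E/6$ [11], where

$$
r_M=(1+2\zeta)\sqrt{1-\zeta},\qquad r_E=(1-\zeta)^{3/2},\qquad \zeta=4m^2/s' .
$$

A photon carrying a fraction $z$ of the beam energy leaves $\zeta=a/(1-z)$, with $a=4m^2/s$. At fixed photon angle $\vartheta$, the massless spectrum is proportional to $1/z-1+z(1+\cos^2\vartheta)/4$. This decreases with $z$.

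Assume that at each angle the selection accepts, with constant efficiency, an interval of $z$ beginning below $1/2$. The accepted average of any non-increasing function of $z$ is then at least its uniform average over $[1/2,1]$.

Since $r_M^2=1+3\zeta-4\zeta^3$, we have $r_M\ge1$ for $\zeta\le\sqrt3/2$. The factor $r_E$ is non-increasing in $z$ and is at least $1-3\zeta/2$. The signal relative to the massless case therefore obeys

$$
\rho_M\ge1-\frac{4a}{\sqrt3},\qquad \rho_E\ge1-2a-3a\ln\frac1{2a}.\tag{11}
$$

The limit scales as $\rho^{-1/2}$, so it weakens by about 4% at most up to 1 GeV. Under the stated assumption,

$$
\mu<5\times10^{-6}\mu_B\quad(m\le5\ {\rm GeV}),\qquad d<5\times10^{-6}\mu_B\quad(m\le2\ {\rm GeV}).
$$

These lie below the BEBC and LEP limits on a pure photon dipole.

## Appendix A: Details of the shower

**Track length.** With complete screening, the bremsstrahlung and pair spectra per radiation length are

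$$
\phi(k)=\frac1k\left[\frac43(1-k)+k^2\right],\qquad \psi(k)=1-\frac43k(1-k),
$$

where $k$ is the energy fraction of the photon or positron. The photon conversion rate is $\sigma_0=7/9$.

Let $e_\pm(j,t)$ and $g(j,t)$ be the mean sums of $x^j$ over positrons, electrons and photons at depth $t$. Define $e=e_-+e_+$ and $\Delta=e_--e_+$. The cascade equations [12] are

$$
\dot e=-Ae+Bg,\qquad \dot g=Ce-\sigma_0g,\qquad \dot\Delta=-A\Delta ,\tag{A1}
$$

with $e=\Delta=1$ and $g=0$ at $t=0$. In terms of the harmonic number $H_j$, the coefficients are

$$
\begin{aligned}
A&=\int_0^1[1-(1-k)^j]\,\phi\,dk=\frac43(H_{j+1}-1)+\frac12-\frac1{(j+1)(j+2)},\\
B&=2\int_0^1k^j\psi\,dk=\frac2{j+1}-\frac{8}{3(j+2)(j+3)},\\
C&=\int_0^1k^j\phi\,dk=\frac4{3j(j+1)}+\frac1{j+2}.
\end{aligned}
$$

The solution is $e=h\exp(\lambda_+t)+(1-h)\exp(\lambda_-t)$ and $\Delta=\exp(-At)$, where

$$
\lambda_\pm=-\frac{A+\sigma_0}{2}\pm\frac12\sqrt{(A-\sigma_0)^2+4BC},\qquad h=\frac{\sigma_0+\lambda_+}{\lambda_+-\lambda_-}.
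$$

We integrate $e_+=(e-\Delta)/2$ over the six radiation lengths of the target. With $I(\lambda)=[\exp(6\lambda)-1]/\lambda$, the result is

$$
M(j)\equiv\int_0^1x^jT(x)\,dx=\tfrac12\left[hI(\lambda_+)+(1-h)I(\lambda_-)-I(-A)\right].\tag{A2}
$$

The moments of Eq. (8) are $0.230\,(j-0.45)^{-2.41}$. Table 4 compares the two. These moments probe mean values of $y$ from 0.25 to 4.4, which spans the range we use.

| $j$ | $A$ | $B$ | $C$ | Eq. (A2) | Eq. (8) |
|---|---|---|---|---|---|
| 1 | 1 | 0.7778 | 1 | 0.972 | 0.972 |
| 1.25 | 1.1555 | 0.6958 | 0.7818 | 0.397 | 0.394 |
| 1.5 | 1.2929 | 0.6307 | 0.6413 | 0.2053 | 0.2045 |
| 2 | 1.5278 | 0.5333 | 0.4722 | 0.0799 | 0.0800 |
| 3 | 1.8944 | 0.4111 | 0.3111 | 0.02406 | 0.02410 |
| 4 | 2.1778 | 0.3365 | 0.2333 | 0.01084 | 0.01086 |
| 6 | 2.6060 | 0.2487 | 0.1567 | 0.00368 | 0.00370 |
| 10 | 3.1856 | 0.1647 | 0.0955 | 0.000985 | 0.001000 |

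*Table 4: Moments of the positron track length.*

**Transverse momentum.** Multiple scattering adds $E_s^2/E^2$ to the mean square angle of a lepton per radiation length. Emission angles, of order $m_e/E$, are negligible by comparison. The sums of $x^jp_T^2=E_0^2x^{j+2}\theta^2$ therefore obey Eq. (A1) at index $j+2$. They start from zero and have source terms $E_s^2e(j,t)$ and $E_s^2\Delta(j,t)$.

For this quantity we integrate over all depths. Writing $\Psi=A-BC/\sigma_0$, the mean for positrons, weighted by $x^j$, is

$$
\frac{\langle p_T^2\rangle_j}{E_s^2}=\frac{[\Psi(j)\Psi(j+2)]^{-1}-[A(j)A(j+2)]^{-1}}{\Psi(j)^{-1}-A(j)^{-1}} .\tag{A3}
$$

This equals 0.58, 0.56 and 0.55 for $j\to1$, $j=2$ and $j=4$. The weak dependence on $j$ supports the energy-independent value used in §3.2.

**Evaluation of $\Lambda$.** The substitution $y=y_0(1-\tau^2)$, with $y_0=\ln(1/x_0)$, removes the threshold singularity in Eq. (9):

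$$
\Lambda=\int_0^1d\tau\,W f,\qquad W=2y_0\tau\,xT(x)\,G_0 .
$$

We use the five-point midpoint rule. The shape of $W$ is dominated by the factor $(1-\tau^2)^{1.41}$, which this rule integrates to 0.2%. For $m=30$ MeV, $E_{\rm th}=3.52$ GeV and $y_0=2.125$, and the terms are:

| $\tau$ | 0.1 | 0.3 | 0.5 | 0.7 | 0.9 |
|---|---|---|---|---|---|
| $u$/GeV | 3.60 | 4.27 | 5.99 | 9.98 | 19.7 |
| $n$ | 2.12 | 2.18 | 2.33 | 2.75 | 4.94 |
| $W$ | 2.03 | 2.00 | 1.70 | 1.02 | 0.24 |
| $f$ | 0.665 | 0.692 | 0.733 | 0.755 | 0.638 |

These give $\Lambda=0.98$. The other entries of Table 3 follow in the same way.
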